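\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\lt}{(\!(\tau)\!)}
\newcommand{\newterm}{\textsf}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\eu}{eu}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
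\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Localization for a GLSM]{A localization formula for the\\
fundamental factorization of a GLSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a torus localization formula for the fundamental factorization of a
convex hybrid gauged linear sigma model. It holds in every genus and for all
insertions, including broad ones, and the superpotential need not have any
continuous symmetry. For Landau--Ginzburg orbifolds the fixed loci depend only
on the group and its $R$-charge. Their contributions are products over the
variables, as they would be for a Fermat polynomial, and the broad sectors enter
through families of linear spaces. We do not evaluate these contributions in
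terms of tautological classes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background}
Ciocan-Fontanine, Favero, Gu\'er\'e, Kim and Shoemaker \cite{CFGKS} defined the
invariants of a convex hybrid gauged linear sigma model (GLSM) by a
Fourier--Mukai transform. Its kernel is a Koszul factorization
$\{-\alpha,\beta\}$, called the \newterm{fundamental factorization}. Their work
extends the algebraic version \cite{PV16} of FJRW theory \cite{FJR}, and
Favero and Kim \cite{FK} later treated general GLSMs.

The two halves of the kernel are of different kinds. The section $\beta$ comes
from the cohomology of vector bundles on curves. The cosection $\alpha$ comes
from the superpotential $w$, is nonlinear, and is obtained by an existence
argument. The main obstacle to computation is $\alpha$.

One would like to remove it by torus localization. Every GLSM has a torus, the
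$R$-charge, but this torus rescales $w$ and hence $\alpha$. Localization in the
presence of a cosection \cite{CKL} requires the cosection to be invariant.
Several ways around this are known. Gu\'er\'e \cite{Gue16,Gue17} found formulas
for invertible polynomials in genus zero, and for certain Hodge integrals in
higher genus. Mixed-Spin-P fields \cite{CLLL} and logarithmic GLSMs \cite{CJR}
enlarge the moduli space. These last two methods have led to all-genus
Landau--Ginzburg/Calabi--Yau correspondences for the quintic \cite{GJR} and for
Fermat hypersurfaces \cite{Fer}.

\subsection{Construction}
We restore the missing symmetry by a degeneration. Let $d$ be the weight of $w$.
Divide $\beta$ by $s^d$, divide the evaluation map on fields of weight $c$ by
$s^c$, and let $s$ tend to zero. Rescaling $s$ compensates for the weight of the
superpotential. The result is an equivariant family of factorizations, to which
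ordinary localization applies.

The main result, Theorem~\ref{t:main}, computes the class of the Fourier--Mukai
kernel $P$ in the Grothendieck group of factorizations:
\begin{equation}\label{e:intro}
[P]=\Bigg[(1-\tau)\sum_Z\Cyl_Z\Bigg(
\frac{\lambda(H^1_Z)}{\lambda(H^0_Z)\,\lambda(\nu_Z)}\Bigg)\Bigg]_{\tau=1}.
\end{equation}
Here $Z$ runs over the fixed components of the degeneration, $\nu_Z$ is the
normal bundle, $H^0_Z$ and $H^1_Z$ are vector bundles, and $\lambda$ is the
$K$-theoretic Euler class. When no field has weight $d$, the map $\Cyl_Z$ is the
correspondence defined by a family of linear spaces on which the superpotential
vanishes. The class $[P]$ determines the invariants for every insertion, whether
or not the insertion is algebraic.

For affine phases, with any finite group, we deduce the following.
\begin{itemize}
\item One degeneration serves all superpotentials with a given group and
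$R$-charge, and each term of \eqref{e:intro} factors over the variables
(Theorems~\ref{t:universal} and~\ref{t:narrow}).
\item The Chern character of the kernel over a single spin curve has a closed
form (Theorem~\ref{t:curve}). This gives the degree zero part of the theory,
with arbitrary broad insertions.
\item If the group is abelian and only one marking is broad, the kernel is a
combination of structure sheaves of coordinate subspaces
(Corollary~\ref{c:one}).
\end{itemize}

\subsection{Comparisons}
The degeneration is a weighted form of MacPherson's graph construction
\cite{BFM}. Polishchuk and Vaintrob \cite{PV01} applied that construction to the
whole differential of a two-periodic complex. We apply it to $\beta$ and the
evaluation map, and leave $\alpha$ unchanged. That the relation between $\alpha$
and $\beta$ survives in the limit is analogous to the cone reduction of Kiem and
Li \cite{KL}. Lemma~\ref{l:conc} is a version of Thomason's concentration theorem
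\cite{Tho}.

For narrow insertions, independence of $w$ already follows from deformation
invariance. In that case our formula is close in spirit to Siebert's formula for
virtual classes \cite{Sie} and to the derived resolutions of Hu and Li \cite{HL}.
Computing Witten's class as a limit of products of characteristic classes is an
idea of Gu\'er\'e \cite{Gue16}. Our contribution is the equivariant extension of
the kernel and the resulting formula in all sectors.

\subsection{What is not proved}
The results fall short of a formula in tautological classes. The fixed components
lie over Brill--Noether loci, and we do not compute their contributions in
general. In particular we do not decide whether GLSM classes are tautological.
See \cite{MR} for the corresponding conjecture in Gromov--Witten theory.

\subsection{Structure of the paper}
In \S\ref{s:overview} we isolate the data that the argument uses. In
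\S\ref{s:fact} we prove two facts about Grothendieck groups. The degeneration is
built in \S\ref{s:degen} and the formula is proved in \S\ref{s:formula}. Affine
phases are treated in \S\ref{s:affine}.

\subsection{Conventions and notations}
We work over $\CC$. Our stacks are quotients of quasi-projective schemes by
linearized actions of reductive groups, and torus actions are linearized on such
a presentation. Thus every equivariant coherent sheaf is a quotient of an
equivariant vector bundle. Functors are derived, and pullbacks of vector bundles
are often omitted.

There are two one-dimensional tori, the $R$-charge $\CC^*_R$ and a torus $T$. If
$T$ acts trivially on the base and with weight $m$ on the fibers of a bundle $E$,
we say that $E^\vee$ has \newterm{degree} $m$. The character of degree one is
denoted by $\tau$. For an equivariant vector bundle $E$ we put
\[
\lambda(E):=\sum_i(-1)^i\big[\textstyle\bigwedge^iE^\vee\big].
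\]

\section{Overview of the construction}\label{s:overview}

\subsection{Input data}
Fix an integer $d>0$ and a smooth stack $U$ on which both tori act trivially. We
work on one connected component of $U$ at a time.

\begin{definition}
A \newterm{linear datum} on $U$ consists of:
\begin{enumerate}
\item a vector bundle $B_0$ with a section $\beta_0$;
\item for finitely many integers $c>0$, maps of vector bundles
$\delta_c\colon A_c\to B_c$ and $e_c\colon A_c\to Q_c$.
\end{enumerate}
The $R$-charge acts with weight $c$ on the fibers of $A_c$, $B_c$ and $Q_c$.
\end{definition}

Write $A=\bigoplus_{c>0}A_c$, $Q=\bigoplus_{c>0}Q_c$ and
$B=\bigoplus_{c\ge0}B_c$. We have a map $e\colon\tot A\to\tot Q$ and a section
$\beta(a)=(\beta_0,\delta a)$ of $B$ on $\tot A$. Let $M\subseteq U$ be the zero
locus of $\beta_0$.

\begin{definition}\label{d:potential}
A \newterm{potential} for the linear datum is a function $W$ on $\tot Q$ of
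weight $d$, together with a section $\alpha$ of $B^\vee$ on $\tot A$, such that:
\begin{enumerate}
\item the function $\langle\alpha(a),b\rangle$ on $\tot(A\oplus B)$ has weight $d$;
\item $\langle\alpha(a),\beta(a)\rangle=W(e(a))$;
\item $Z(\alpha)\cap Z(\beta)$ is set-theoretically contained in the zero section.
\end{enumerate}
The associated \newterm{kernel} is the factorization $P:=e_*\{-\alpha,\beta\}$ of
$-W$ on $\tot Q$.
\end{definition}

By (1), the restriction of $\alpha$ to the zero section is a section of
$B_d^\vee$. We denote it by $\alpha_d$.

\subsection{Hybrid models}
Consider a convex hybrid model $(V_1\oplus V_2,G,\CC^*_R,\theta,w)$ in the sense
of \cite[\S\S1.4, 4.1]{CFGKS}, with $w$ of weight $d$. Its target $\cT$ is a
vector bundle with fiber $V_2$ over the proper stack
$\cX=[V_1/\!\!/_\theta G]$. The $R$-charge has positive weights on $V_2$, and the
critical locus of $w$ lies in $\cX$. Fix a genus, a degree and a number $r$ of
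markings in the stable range. Let $\cV=\bigoplus_c\cV_c$ be the bundle of fields
on the universal curve.

\begin{proposition}[\cite{CFGKS}]\label{p:source}
The fundamental factorization is $\{-\alpha,\beta\}$ for a linear datum with
potential. For $c>0$, the complex $[A_c\to B_c]$ resolves $\mathbb R\pi_*\cV_c$
and $e_c$ is restriction to the markings. The stack $M$ is proper. The evaluation
map is the composite of $e$ with a map $\ev_Q\colon\tot Q\to(I\cT)^r$ which is an
isomorphism on fibers over $(I\cX)^r$, and $W=\ev_Q^*(\boxplus\, w)$.
\end{proposition}

\begin{proof}
This restates results of \cite{CFGKS}, to which the following references point.
The resolution $[\bar A\to\bar B]$ and its restriction map to the markings are
graded by the $R$-charge (\S3.7). The equation and the open condition defining
the ambient stack $\square\subseteq\tot\bar A$ involve only the part of weight
zero (Definition~5.1.1). Hence $\square$ is the total space of the positive part
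of $\bar A$ over a smooth stack, which is our $U$. Condition (2) is
Proposition~3.3.1. By Lemma~5.1.5 and its proof, $M$ is the proper stack of
Landau--Ginzburg maps to $\cX$, and it contains $Z(\alpha)\cap Z(\beta)$.
\end{proof}

\subsection{The plan}
We construct a smooth $T$-stack $X$ over $\Aff^1$ whose fiber over $1$ is
$\tot A$, and we extend $\{-\alpha,\beta\}$ to a $T$-equivariant factorization on
$X$. Its support is proper over $\tot Q\times\Aff^1$, with $T$ acting trivially
on $\tot Q$. We then compute the character of its pushforward twice: once from
the fiber over $1$, and once from the fixed locus of $X$.

\section{Factorizations}\label{s:fact}

\subsection{Grothendieck groups}
Let $X$ be a smooth stack with an $R$-charge, $W$ a function of weight $d$, and
$\Sigma$ an invariant closed substack. We write $\D(X,W)_\Sigma$ for the derived
category of $\CC^*_R$-equivariant factorizations supported on $\Sigma$, as in
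\cite[\S2]{CFGKS}. Its objects lie in the thick subcategory generated by coherent
factorizations. Its Grothendieck group is $K(X,W)_\Sigma$. If $T$ acts and
preserves $W$ and $\Sigma$, a subscript $T$ denotes the equivariant versions. The
Grothendieck rings of equivariant vector bundles are $K_R(X)$ and
$K_{R\times T}(X)$.

We use the following standard facts; see \cite[\S\S2.2--2.3]{CFGKS} and
\cite{BFK,EP}.
\begin{itemize}
\item Tensor product makes $K(X,W)_\Sigma$ a module over $K_R(X)$.
\item A quasi-projective morphism $f$, compatible with the potentials and proper
on $\Sigma$, sends objects supported on $\Sigma$ to objects supported on
$f(\Sigma)$. This pushforward satisfies the projection formula and flat base
change.
\item If $\beta$ is a section of $B$ and $\alpha$ a cosection, then
$\{\alpha,\beta\}$ is the exterior algebra of $B^\vee$ with differential
$\iota_\beta+\alpha\wedge$. It is supported on $Z(\alpha)\cap Z(\beta)$. Direct
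sums of bundles give tensor products, and $\{0,0\}$ has class $\lambda(B)[\cO]$.
\end{itemize}
The same statements hold $T$-equivariantly. On $\tot Q$, a subscript $M$ means
support on $\tot Q|_M$. Thus $P\in\D(\tot Q,-W)_M$.

\subsection{Specialization}
Let $T$ act trivially on $Y$ and with weight one on
$\Aff^1=\operatorname{Spec}\CC[s]$, so that $s$ has degree one. Let $W$ be a
function of weight $d$ on $Y$. For
$\bP\in\D_T(Y\times\Aff^1,W)_{\Sigma\times\Aff^1}$, let $\bP_k$ be the part of
degree $k$ of its pushforward to $Y$.

\begin{lemma}\label{l:spec}
The series $\chi(\bP):=\sum_k[\bP_k]\tau^k$ lies in $K(Y,W)_\Sigma\lt$. Moreover
$(1-\tau)\chi(\bP)$ is a Laurent polynomial, and its value at $\tau=1$ is
$[\bP|_{s=1}]$.
\end{lemma}

\begin{proof}
Suppose first that $\bP$ has coherent components, with no condition on the
support. These components are finitely generated graded $\cO_Y[s]$-modules. So
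$\bP_k$ is coherent for all $k$ and vanishes for $k\ll0$. Multiplication by $s-1$
is injective on a graded module, so $\bP|_{s=1}=\bP/(s-1)\bP$. The natural map
$\bP_k\to\bP|_{s=1}$ is an isomorphism for $k\gg0$.

The functors $\bP\mapsto\bP_k$ are exact. Passing to cones and summands shows,
for every $\bP$, that $\bP_k\in\D(Y,W)$, that $\bP_k=0$ for $k\ll0$, and that
$\bP_k\cong\bP|_{s=1}$ for $k\gg0$. These functors commute with restriction to
$Y\setminus\Sigma$, which gives the support condition. Finally
\[
(1-\tau)\chi(\bP)=\sum_k\big([\bP_k]-[\bP_{k-1}]\big)\tau^k
\]
is a finite sum, and it telescopes at $\tau=1$.
\end{proof}

\subsection{Concentration}
Let $T$ act trivially on a connected stack $Z$. A Laurent polynomial is a unit in
$K_R(Z)\lt$ if its lowest coefficient is a line bundle up to sign. This applies
to $\lambda(E)$ whenever $E$ has no summand of $T$-weight zero. All denominators
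in $K$-theory below are inverted in this way.

Let $\cE$ and $\cF$ be equivariant vector bundles on $U$, and let
$X\subseteq\PP(\cE)\times_U\tot\cF$ be a smooth invariant locally closed
substack. Its $T$-fixed locus can be computed on a smooth atlas of $U$, and is
smooth. Let $i_j\colon X_j\to X$ be the fixed components, with normal bundles
$N_j$.

\begin{lemma}\label{l:conc}
There are an element $\varepsilon\in K_R(U)[\tau^{\pm1}]$, invertible in
$K_R(U)\lt$, and elements $\xi_j\in K_R(X_j)[\tau^{\pm1}]$ such that
\[
\varepsilon=\sum_j i_{j*}\xi_j\ \text{ in }K_{R\times T}(X),\qquad
\xi_j=\frac{\varepsilon}{\lambda(N_j)}\ \text{ in }K_R(X_j)\lt .
\]
\end{lemma}

\begin{proof}
Decompose $\cE=\bigoplus\cE_k$ into its nonzero $T$-weight spaces, and let
$x=[\cO(-1)]$. The Koszul complex of the tautological section of $\cE_k(1)$ has
class
\[
f_k=\sum_i(-\tau^kx)^i\big[\textstyle\bigwedge^i\cE_k^\vee\big],
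\]
where the brackets now denote classes in $K_R(U)$. So $g_k=\prod_{l\ne k}f_l$ is
the class of a complex which is exact away from $\PP(\cE_k)$.

For $k<l$, let $r_{kl}\in K_R(U)[\tau^{\pm1}]$ be the resultant of $f_k$ and
$f_l$ as polynomials in $x$. It lies in the ideal $(f_k,f_l)$. The resultant is
isobaric, so its lowest coefficient in $\tau$ is
$\pm[\det\cE_k^\vee]^{\rank\cE_l}$. Hence it is a unit in $K_R(U)\lt$. If one
index is chosen from each pair $k<l$, at most one index is never chosen.
Therefore $\prod_{k<l}r_{kl}$ lies in the ideal generated by the $g_k$.

Write $\cF=\cF_0\oplus\cF'$, where $\cF_0$ is the part of $T$-weight zero. The
class $\lambda(\cF')$ is represented by a complex which is exact away from
$\tot\cF_0$. Put
\[
\varepsilon=\lambda(\cF')\prod_{k<l}r_{kl}.
\]
On $X$ this is a sum of classes of equivariant perfect complexes, each exact away
from the fixed locus. Filtering their homology sheaves by powers of the ideal of
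the fixed locus gives the first equality. Restricting to $X_j$ and applying the
self-intersection formula gives the second.
\end{proof}

\section{Construction of the degeneration}\label{s:degen}

\subsection{Graphs}\label{ss:graphs}
Fix a linear datum. Put $A_0=\cO_U$, $Q_0=0$ and $\delta_0=\beta_0$. For $c\ge0$,
let $T$ act on
\[
J_c:=A_c\oplus Q_c\oplus B_c\qquad\text{with weights}\qquad(c,\ 0,\ c-d).
\]
On $U\times\Gm$ consider the embeddings
\[
j_c(s)\colon A_c\to J_c,\qquad
a\mapsto\big(a,\ s^{-c}e_ca,\ s^{-d}\delta_ca\big).
\]
For $t\in T$ we have $t\cdot j_c(s)(a)=j_c(ts)(t^ca)$. So the image of $j_c$ is a
$T$-invariant subbundle.

\begin{definition}
A \newterm{degeneration} of the linear datum is a smooth $T$-stack $\overline N$
with an equivariant projective morphism to $U\times\Aff^1$ such that:
\begin{enumerate}
\item the morphism is an isomorphism over $U\times\Gm$, whose preimage is dense;
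\item for each $c\ge0$, the image of $j_c$ extends to a subbundle
$F_c\subseteq J_c$ on $\overline N$.
\end{enumerate}
Here projective means equivariantly embedded as a closed substack of
$\PP(\cE)\times\Aff^1$ for a $T$-equivariant vector bundle $\cE$ on $U$. The
$R$-charge acts trivially on $\overline N$.
\end{definition}

\begin{lemma}\label{l:exist}
A degeneration exists.
\end{lemma}

\begin{proof}
The $j_c$ define a map from $U\times\Gm$ to a fiber product of Grassmann bundles
over $U\times\Aff^1$. Take the closure of its image and resolve it functorially
\cite[Chapter~3]{Kol}. The resolution commutes with smooth morphisms, so it
applies to stacks and is $T$-equivariant. It is a sequence of blowups over $s=0$,
so it has a linearized relatively very ample line bundle. The direct image of
this bundle is a finitely generated graded $\cO_U[s]$-module. It is therefore a
quotient of $\cE^\vee[s]$ for some $\cE$.
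\end{proof}

Let $N\subseteq\overline N$ be the open substack where $F_0\to A_0$ is an
isomorphism. On $N$ the bundle $F_0$ is spanned by $(1,b_0)$ for an invariant
section $b_0$ of $B_0$. The locus $\{b_0=0\}$ is the locus where $F_0=A_0$, so it
is closed in $\overline N$.

\subsection{Extending the factorization}
Let $X$ be the total space of $F:=\bigoplus_{c>0}F_c$ over $N$. It is smooth and
carries commuting actions of $\CC^*_R$ and $T$. The components of the
tautological section, together with $b_0$, give sections
\[
a\text{ of }A,\qquad y\text{ of }Q,\qquad b\text{ of }B .
\]
Let $f=(y,s)\colon X\to\tot Q\times\Aff^1$.

\begin{proposition}\label{p:extend}
For every potential $(W,\alpha)$, the Koszul factorization
$\bK:=\{-\alpha(a),b\}$ is a $T$-equivariant factorization of $-W(y)$ on $X$. It
is supported on $\Sigma:=\{a=0,\ b=0\}$, which lies over $M$ and is proper over
$\tot Q\times\Aff^1$. Furthermore $(f_*\bK)|_{s=1}\cong P$.
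\end{proposition}

\begin{proof}
Where $s\ne0$ we have $b=s^{-d}\beta(a)$ and $y_c=s^{-c}e_ca_c$. Since $W$ has
weight $d$, Definition~\ref{d:potential}(2) gives
\begin{equation}\label{e:identities}
\beta(a)=s^db,\qquad\langle\alpha(a),b\rangle=W(y).
\end{equation}
By density these identities hold on all of $X$.

An element $t\in T$ acts on $A\oplus B$ as the $R$-charge followed by
multiplication by $t^{-d}$ on $B$. By Definition~\ref{d:potential}(1) it preserves
the function $\langle\alpha(a),b\rangle$ on $\tot(A\oplus B)$. So $\alpha(a)$ and
$b$ are $T$-invariant sections, which proves the first claim.

Suppose $b=0$ and $\alpha(a)=0$ at a point of $X$. Then $\beta(a)=0$ by
\eqref{e:identities}. So the point lies over $M$, and $a=0$ by
Definition~\ref{d:potential}(3). Thus $\bK$ is supported on $\Sigma$. Because
$F_c$ is a subbundle of $J_c$, the substack $\Sigma$ is closed in
$\tot Q\times_U\{b_0=0\}$. The latter is projective over $\tot Q\times\Aff^1$.

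Over $\Gm$, the $T$-action identifies $f$ with
$e\times\mathrm{id}\colon\tot A\times\Gm\to\tot Q\times\Gm$, and $\bK$ with the
pullback of $\{-\alpha,\beta\}$. The last claim follows by flat base change.
\end{proof}

\subsection{Fixed loci}\label{ss:fixed}
Let $Z$ be a component of $N^T$, with normal bundle $\nu_Z$. Both $s$ and $b_0$
vanish on $Z$, so $Z$ is smooth and is projective over $M$. On $Z$ each $F_c$
with $c>0$ splits into $T$-weight spaces:
\begin{align*}
F_c&=H^0_c\oplus\Lambda_c\oplus I_c,&
&H^0_c\subseteq A_c,\quad\Lambda_c\subseteq Q_c,\quad I_c\subseteq B_c
&&(c\ne d),\\
F_d&=H^0_d\oplus\Lambda_d,&
&H^0_d\subseteq A_d,\quad\Lambda_d\subseteq Q_d\oplus B_d.
\end{align*}
Define
\[
H^0_Z=\bigoplus_{c>0}H^0_c,\qquad
\Lambda_Z=\bigoplus_{c>0}\Lambda_c,\qquad
H^1_Z=B_0\oplus\bigoplus_{c\ne0,d}B_c/I_c .
\]
The summands with index $c$ have $T$-weights $c$, $0$ and $c-d$ respectively.

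The components of $X^T$ are the stacks $X_Z:=\tot\Lambda_Z$. On $X_Z$ we have
$a=0$, and $b$ has only one nonzero component $b_d\in B_d$. So
\eqref{e:identities} gives $W(y)=\langle\alpha_d,b_d\rangle$ there.

\begin{definition}
The \newterm{cylinder map} of $Z$ is
\[
\Cyl_Z\colon K_R(Z)\to K(\tot Q,-W)_M,\qquad
\xi\mapsto y_*\big(\xi\otimes\{-\alpha_d,b_d\}\big),
\]
where $y\colon X_Z\to\tot Q$. We extend it to Laurent series coefficientwise.
\end{definition}

The pushforward exists because $y$ is proper on $\{b_d=0\}=X_Z\cap\Sigma$. If
there are no terms of weight $d$, then $\Lambda_Z$ is a family of linear
subspaces of $Q$ on which $W$ vanishes. In that case $\Cyl_Z(\xi)$ is the
pushforward of $\xi\otimes\cO_{X_Z}$.

\section{The localization formula}\label{s:formula}

\subsection{The class of the kernel}

\begin{theorem}\label{t:main}
Fix a linear datum and a degeneration of it. For every potential $(W,\alpha)$, the
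series
\[
(1-\tau)\sum_Z\Cyl_Z\Bigg(
\frac{\lambda(H^1_Z)}{\lambda(H^0_Z)\,\lambda(\nu_Z)}\Bigg)
\ \in\ K(\tot Q,-W)_M\lt
\]
is a Laurent polynomial in $\tau$. Its value at $\tau=1$ is the class of the
kernel $P$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:extend} and Lemma~\ref{l:spec}, it suffices to show that
the sum over $Z$ equals $\chi(f_*\bK)$.

The stack $X$ is locally closed in $\PP(\cE)\times_U\tot\cF$, where $\cF$ is the
sum of the $J_c$ for $c>0$ and a trivial line bundle of $T$-weight one. So
Lemma~\ref{l:conc} applies. Multiplying its first equality by $[\bK]$ and using
the projection formula, we obtain
\[
\varepsilon\,[\bK]=\sum_Zi_{Z*}\big(\xi_Z\,[\bK|_{X_Z}]\big)
\qquad\text{in }K_T(X,-W)_\Sigma .
\]
The map $\chi\circ f_*$ is additive and $K_R(U)[\tau^{\pm1}]$-linear, and $f$
sends $X_Z$ into $\tot Q\times\{0\}$. Hence
\begin{equation}\label{e:step}
\varepsilon\,\chi(f_*\bK)=\sum_Zy_*\big(\xi_Z\,[\bK|_{X_Z}]\big).
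\end{equation}

Put $I=\bigoplus_{c\ne0,d}I_c$ and $B'=\bigoplus_{c\ne d}B_c$. The normal bundle
of $X_Z$ has class $[\nu_Z]+[H^0_Z]+[I]$, so
\[
\xi_Z=\frac{\varepsilon}{\lambda(\nu_Z)\,\lambda(H^0_Z)\,\lambda(I)} .
\]
On $X_Z$ the $B'$-components of both $b$ and $\alpha(a)$ vanish. Therefore
\[
[\bK|_{X_Z}]=\lambda(B')\,[\{-\alpha_d,b_d\}].
\]
Since $\lambda(B')=\lambda(I)\lambda(H^1_Z)$, the right side of \eqref{e:step} is
$\varepsilon$ times the sum in the statement. Cancelling the unit $\varepsilon$
finishes the proof.
\end{proof}

\subsection{GLSM invariants}
Return to the setting of Proposition~\ref{p:source}. The invariants of
\cite[Definition~5.5.2]{CFGKS} come from the map induced on Hochschild homology
by a Fourier--Mukai transform. That map is followed by operations which do not
involve the factorization. By the projection formula the transform is
\[
\Phi_P(E)=\tilde p_*(\ev_Q^*E\otimes P),
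\]
where $\tilde p$ is the map to the smooth proper stack used there.

This formula defines a functor for every object of $\D(\tot Q,-W)_M$. Indeed $E$
is supported on the critical locus of $\boxplus\,w$, so $\ev_Q^*E$ is supported
on the zero section. The tensor product is then supported on the proper stack $M$.
Hochschild homology is additive on exact triangles of dg bimodules \cite{Kel}.
So the induced map depends only on the class of the kernel, and it does so
additively. Theorem~\ref{t:main} now gives the following.

\begin{corollary}
For every convex hybrid model, the class in Theorem~\ref{t:main} computes the
GLSM invariants in every genus and for all insertions. If no field has weight
$d$, then any cosection satisfying Definition~\ref{d:potential} gives the same
invariants.
\end{corollary}

In the second statement the cosection need not represent the particular morphism
in the derived category prescribed in \cite[\S3.2]{CFGKS}.

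\section{Affine phases}\label{s:affine}

Now let $V_1=0$, let $G$ be any finite group, and let $w$ have an isolated
critical point at the origin of $V=V_2$. All weights of $V$ then satisfy $0<c<d$.
Put $\Gamma=G\cdot\CC^*_R$. Here $B_0=0$, $N=\overline N$, and $U=M$ is the smooth
proper stack $S$ of $\Gamma$-spin curves. The stack $S$ depends on the groups
$G,\CC^*_R\subseteq\Gamma$, but not on $V$ or $w$.

\subsection{A universal degeneration}

\begin{lemma}\label{l:indep}
Let $0<c<d$. Whether the image of $j_c$ extends to a subbundle on $N$ depends only
on the morphism $[A_c\to B_c]\to Q_c$ in the derived category of $S$. The same is
true of the bundles $H^0_c$, $\Lambda_c\subseteq Q_c$ and $B_c/I_c$ on the fixed
components.
\end{lemma}

\begin{proof}
We drop the index $c$. Any two resolutions are dominated by a third through
termwise surjective quasi-isomorphisms \cite[Lemma~3.6.5]{CFGKS}. Two maps
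$A\to Q$ which agree in the derived category differ by $h\delta$ for some
$h\colon B\to Q$. This follows by applying $\operatorname{Hom}(-,Q)$ to the
triangle $[A\to B]\to A\to B$. So there are two changes to consider.

Replacing $e$ by $e+h\delta$ changes $j$ by the automorphism
\[
(a,y,b)\mapsto(a,\ y+s^{d-c}hb,\ b).
\]
This is defined on $S\times\Aff^1$ and is the identity at $s=0$.

Next let $[A'\to B']\to[A\to B]$ be a termwise surjective quasi-isomorphism, with
$e'$ induced by $e$. Its kernel is an isomorphism $\phi\colon C_0\to C_1$ of
vector bundles. Locally on $S$ it splits off, and $e'$ vanishes on $C_0$. The
graph for $A'$ is then the sum of the graph for $A$ and the bundle
$\{(s^dx,0,\phi x):x\in C_0\}$. The latter extends to $s=0$ with fiber $C_1$. So
one graph extends if and only if the other does. On the fixed components, the
given surjection identifies the three bundles.
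\end{proof}

The central torus $\CC^*_R$ acts on an irreducible representation $\rho$ of
$\Gamma$ with a single weight $c_\rho$. Let $\mathfrak I$ be the finite set of
irreducible representations with $0<c_\rho<d$. Each gives a bundle $\cV_\rho$ on
the universal curve and a restriction map $\mathbb R\pi_*\cV_\rho\to Q_\rho$.

\begin{theorem}\label{t:universal}
There is a smooth $T$-stack $N$ over $S\times\Aff^1$ with the following property.
Its fixed components carry vector bundles $H^0_{Z,\rho}$,
$\Lambda_{Z,\rho}\subseteq Q_\rho$ and $H^1_{Z,\rho}$ for $\rho\in\mathfrak I$, of
$T$-weights $c_\rho$, $0$ and $c_\rho-d$. For every affine phase $(V,w)$ with the
given groups, write $V=\bigoplus\rho^{\oplus n_\rho}$. Then $W$ vanishes on
$\Lambda_Z=\bigoplus\Lambda_{Z,\rho}^{\oplus n_\rho}$, and
\[
[P]=\Bigg[(1-\tau)\sum_Z\Cyl_Z\Bigg(\frac1{\lambda(\nu_Z)}
\prod_{\rho\in\mathfrak I}
\bigg(\frac{\lambda(H^1_{Z,\rho})}{\lambda(H^0_{Z,\rho})}\bigg)^{n_\rho}
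\Bigg)\Bigg]_{\tau=1}.
\]
\end{theorem}

\begin{proof}
For each $\rho$, present $\mathbb R\pi_*\cV_\rho\to Q_\rho$ by a two-term complex
\cite[Corollary~3.4.2]{CFGKS}. The proof of Lemma~\ref{l:exist}, with one
Grassmann bundle for each $\rho$, gives a stack $N$ on which all the graphs
extend. Graphs commute with direct sums. By Lemma~\ref{l:indep}, $N$ is therefore
a degeneration of the linear datum of $(V,w)$, and the bundles of
\S\ref{ss:fixed} are the corresponding direct sums. Now apply
Theorem~\ref{t:main}.
\end{proof}

For a Fermat polynomial, a product of this kind is expected from the
Thom--Sebastiani property. The theorem gives one even when $w$ does not split as
a sum.

\subsection{Narrow markings}
Suppose all markings are narrow, so that $Q=0$. The graphs then depend only on
$u=s^d$. In this subsection we construct $N$ over the $u$-line, on which $T$ acts
with weight $d$. The proofs of Lemma~\ref{l:exist}, Proposition~\ref{p:extend}
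and Lemma~\ref{l:indep} carry over to this setting. Let $t$ be the first Chern
class of the representation of weight $d$, and put $q_\rho=c_\rho/d$. We write
$\eu$ for equivariant Euler classes and $\pi_Z\colon Z\to S$ for the projection.

A factorization of zero on a stack with trivial $R$-charge has a class in ordinary
$K$-theory, its even homology minus its odd homology. As in
\cite[\S6.2]{CFGKS}, the narrow invariants are obtained from
\[
c_{\mathrm{vir}}:=\td(\mathbb R\pi_*\cV)^{-1}\ch(P)\in A^*(S)_\QQ .
\]

\begin{theorem}\label{t:narrow}
The expression
\[
\sum_Z\pi_{Z*}\Bigg(\frac{t}{\eu(\nu_Z)}\prod_{\rho\in\mathfrak I}
\bigg(\frac{\eu(H^1_{Z,\rho})}{\eu(H^0_{Z,\rho})}\bigg)^{n_\rho}\Bigg)
\]
is a polynomial in $t$ with constant term $c_{\mathrm{vir}}$. Here the Chern roots
of $H^0_{Z,\rho}$ are shifted by $q_\rho t$, and those of $H^1_{Z,\rho}$ by
$(q_\rho-1)t$.
\end{theorem}

\begin{proof}
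The factorization $\bK$ is supported on the zero section of $p\colon X\to N$. So
$C=p_*\bK$ has a class in the $T$-equivariant $K$-theory of $N$. Tensoring $\bK$
with the Koszul resolution of the zero section gives $\lambda(F)[C]=\lambda(B)$.
Put
\[
\kappa=\ch^T(C)\td^T(B-F).
\]
Then $\eu(F)\kappa=\eu(B)$, and the restriction of $\kappa$ to $u=1$ is
$c_{\mathrm{vir}}$.

On a fixed component, $\eu(F)$ is invertible in $A^*(Z)_\QQ[t^{\pm1}]$. Working
degree by degree, we get $\kappa|_Z=\eu(H^1_Z)/\eu(H^0_Z)$. Apply the localization
theorem \cite[Theorem~5.3.5]{Kre} to each homogeneous part of $\kappa$, and push
forward to $S\times\Aff^1$. Pushforward from $S\times\{0\}$ is multiplication by
$t$. So the expression in the statement is the image of $\kappa$ in
\[
A_T^*(S\times\Aff^1)_\QQ=A^*(S)_\QQ[t].
\]
Restriction to $u=1$ sets $t=0$.
\end{proof}

\begin{example}
We check the formula on the simplest linear datum with a jump. Let $A$, $L_1$ and
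$L_2$ be line bundles of weight one and $B=L_1\oplus L_2$. Take $\beta=(zx,0)$ and
$\alpha=(0,x^{d-1})$, where $x$ is the fiber coordinate and $D=\{z=0\}$ is a
smooth divisor. Here $d\ge2$, $q=1/d$, and $N$ is the blowup of $D\times\{0\}$.

There are two fixed components. One is the proper transform of $S\times\{0\}$,
with $H^0=0$, $H^1=L_2$ and $\eu(\nu)=t-D$. The other is a copy of $D$, with
$H^0=A$, $H^1=B$ and $\eu(\nu)=t(D-t)$. The constant terms add up to
\[
\big(c_1(L_2)+(q-1)D\big)-\frac{(q-1)^2}{q}D=c_1(L_2)+(1-d)D .
\]
Directly, the homology of $\{-\alpha,\beta\}$ consists of the kernel and cokernel
of $x^{d-1}$ on $\{zx=0\}$. In codimension at most one its class is
$[\cO(-D)]-[L_2^\vee]-(d-2)[\cO_D]$, which has the same first Chern character.
The naive answer $c_1(B-A)=c_1(L_2)+D$ is different.
\end{example}

\subsection{Broad markings}
Let $C$ be a single $\Gamma$-spin curve with monodromies $g_1,\dots,g_r$. Then
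$Q=\bigoplus V^{g_i}$ and $W=\boxplus\,w$. Let $P_C$ be the fiber of the kernel at
$C$, and let $\Lambda\subseteq Q$ be the image of $H^0(C,\cV)$. Put
\[
k_c=\dim\ker\big(H^0(C,\cV_c)\to Q_c\big),\qquad h_c=\dim H^1(C,\cV_c).
\]
Here $\ch$ denotes the Chern character of a matrix factorization, with the
grading forgotten. It takes values in the Milnor algebra of $W$ \cite{PV12}.

\begin{theorem}\label{t:curve}
If $\sum h_c=\sum k_c$ and $2\dim\Lambda=\dim Q$, then
\[
\ch(P_C)=\prod_c\frac{(c-d)^{h_c}}{c^{\,k_c}}\cdot\ch(\cO_\Lambda).
\]
In all other cases $\ch(P_C)=0$.
\end{theorem}

\begin{proof}
The map $e$ is affine and $\tot A$ is flat over $S$. So $P_C$ is the kernel of the
linear datum restricted to the point $C$. For this datum we can take $N=\Aff^1$.

Split $A_c$ into $\ker\delta_c\cap\ker e_c$, a complement of it in $\ker\delta_c$,
and a complement of $\ker\delta_c$. Since $0<c<d$, the graphs over these three
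summands tend to $\ker\delta_c\cap\ker e_c$, to $e_c(\ker\delta_c)$ and to
$\delta_c(A_c)$. At the unique fixed point $\lambda(\nu)=1-\tau$.
Theorem~\ref{t:main} says that
\[
\prod_c\frac{(1-\tau^{c-d})^{h_c}}{(1-\tau^c)^{k_c}}\cdot\ch(\cO_\Lambda)
\]
is a Laurent polynomial with value $\ch(P_C)$ at $\tau=1$. If
$\ch(\cO_\Lambda)\ne0$, the scalar factor has no pole at $1$, so
$\sum h_c\ge\sum k_c$. Its value is the stated product when equality holds, and
zero otherwise.

It remains to see that $\ch(\cO_\Lambda)=0$ unless $2\dim\Lambda=\dim Q$. Let
$n=\dim Q$, let $x_1,\dots,x_m$ be independent linear equations of $\Lambda$, and
write $-W=\sum x_iv_i$. The $v_i$ vanish at the origin, and $W$ is critical where
all $x_i$ and $v_i$ vanish. The critical point is isolated, so $n\le2m$. The
object $\cO_\Lambda$ is the Koszul factorization $\{v,x\}$. If $\partial$ is its
differential, its Chern character is, up to sign, the supertrace of the product of
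the $n$ partial derivatives of $\partial$ \cite{PV12}. Each derivative is linear
in $2m$ Clifford generators. The supertrace therefore vanishes if $n<2m$.
\end{proof}

When $Q=0$ this is, up to the sign convention, the index zero axiom of
\cite{FJR}. In general, the theorem gives the contribution of each spin structure
on a fixed curve, and hence the degree zero part of the theory. In genus zero with
three markings, these contributions give the structure constants of the Frobenius
algebra.

\begin{corollary}\label{c:one}
Suppose that $G$ is abelian and that only the first marking is broad. Then in
every genus $[P]$ is a $K_R(S)$-linear combination of the structure sheaves of the
subbundles of $Q$ attached to subspaces $V'\subseteq V^{g_1}$ such that $V'$ is a
sum of $\Gamma$-isotypic components and $w|_{V'}=0$.
\end{corollary}

\begin{proof}
Each $Q_\rho$ has rank at most one, so $\Lambda_{Z,\rho}$ is zero or all of
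$Q_\rho$. Thus $\Lambda_Z$ is the pullback of one of the stated subbundles
$Q'\subseteq Q$, and $\Cyl_Z(\xi)=\pi_{Z*}(\xi)\,[\cO_{\tot Q'}]$. Every
coefficient of the Laurent polynomial in Theorem~\ref{t:universal} therefore lies
in the span of these classes. So does the sum of its coefficients.
\end{proof}

\end{document}
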